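\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,parskip}
\usepackage[colorlinks,citecolor=teal,linkcolor=purple]{hyperref}
\usepackage{xcolor}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\R}{\mathbb R}
\newcommand{\cX}{\mathcal X}
\newcommand{\eps}{\epsilon}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[1]{\langle #1\rangle}

\title{A short proof that $\ell_p$-contraction fixed points\\
are computable in polynomial time for even $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Daskalakis, Farina, and Zhang: for even $p$, an $\eps$-approximate fixed point of an $\ell_p$-nonexpansive self-map of a well-described convex body in $\R^d$ can be found in time $\poly(d,p,\log(1/\eps))$. Our algorithm guesses a convex polynomial, evaluates the map at its minimizer, and corrects the guess by an ellipsoid step. The analysis consists of two elementary lemmas about even powers and the usual volume bound. It needs no minimax duality, no variational inequalities, and no reduction to strict contractions.
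\end{abstract}

\setcounter{tocdepth}{1}
{\small\tableofcontents}

\section{Introduction}

Let $\cX\subset\R^d$ be a nonempty convex compact set. A map $f:\cX\to\cX$ is a \emph{$(1-\gamma)$-contraction} in the $\ell_p$-norm if $\norm{f(x)-f(y)}_p\le(1-\gamma)\norm{x-y}_p$ for all $x,y\in\cX$, and is \emph{nonexpansive} if this holds with $\gamma=0$. Such a map has a fixed point. The associated computational problem is to find an \emph{$\eps$-approximate fixed point}, meaning an $x\in\cX$ with $\norm{x-f(x)}_p\le\eps$. Iterating $f$ can take on the order of $1/\gamma$ steps. This is too slow for applications such as simple stochastic games~\cite{Condon} and \textsc{Arrival}~\cite{Haslebacher}, where $\gamma$ is exponentially small.

For $p=2$, the ellipsoid method solves the problem in polynomial time~\cite{STW}. On the cube, polynomially many \emph{queries} suffice for every $p$~\cite{CLY,HLSW}. Daskalakis, Farina, and Zhang~\cite{DFZ} obtained polynomial \emph{time} for every even $p$. Polynomial-time algorithms on the cube have since been given for $p=\infty$ by OpenAI~\cite{OpenAI} (see the exposition~\cite{Fearnley}), for $p=1$ by Chen and Daskalakis~\cite{CD}, and for each fixed finite $p$ by Fan and Kim~\cite{FK}. These later results do not subsume that of~\cite{DFZ}, which allows a general convex body and has running time polynomial in $p$. To our knowledge, the original proof is the only previous one at that strength.

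\subsection{Main result and technical overview}

We give a simpler proof of the full theorem.

\begin{theorem}[Main result of~\cite{DFZ}, informal; see Theorem~\ref{th:main}]
Let $p\ge2$ be even. An $\eps$-approximate fixed point of an $\ell_p$-nonexpansive self-map of a well-described set $\cX\subset\R^d$ can be computed in time $\poly(d,p,\log(1/\eps))$.
\end{theorem}

Here is the argument. Fix a fixed point $x^*$ and consider the unknown convex polynomial $Q^*(x)=\norm{x-x^*}_p^p$. Moving from any $x$ to the midpoint $z=(x+f(x))/2$ lowers $Q^*$ by at least $2^{-p}\norm{x-f(x)}_p^p$. Now take any convex polynomial $Q$ as a guess for $Q^*$, and let $x$ minimize $Q$ over $\cX$. The same move cannot lower $Q$. So unless $x$ is an approximate fixed point, the linear functional $P\mapsto P(x)-P(z)$ separates $Q$ from all polynomials near $Q^*$. The ellipsoid method can receive only polynomially many such cuts, so it soon meets an approximate fixed point.

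\paragraph{Comparison with the original proof}
The proof in~\cite{DFZ} perturbs $f$ into a strict contraction and sets up a game between distributions on $\cX$ and monotone polynomial operators. It solves the game by \emph{ellipsoid against hope}~\cite{PR}, which recovers a distribution from a certificate of infeasibility. Each step calls a variational inequality solver that must also accept nonmonotone operators and, when it fails, certify their nonmonotonicity. That solver is a second application of ellipsoid against hope. The answer is finally extracted from the support of the distribution. Three changes remove these components.
\begin{enumerate}
\item We write the second derivatives of $Q$ as quadratic forms. Convexity can then be enforced by completing squares, \emph{before} any optimization. Ordinary convex minimization replaces the variational inequality solver and its certificates.
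\item We compare $x$ with the midpoint $z$ instead of with $f(x)$. The residual itself then gives each cut a margin, and $f$ need not be perturbed.
\item We use the margin to exhibit a ball that survives all cuts. The volume bound alone then forces a successful query, so there is no game, dual certificate, or distribution.
\end{enumerate}

\paragraph{Origins of the ideas}
We keep the central idea of~\cite{DFZ}: cut in a space of polynomials, and query $f$ at the point that the current guess regards as optimal. The quadratic case of that idea is in~\cite{ADFGSZ}. Our algorithm, like theirs, has two nested ellipsoid loops. On the cube, the inner search of Fan and Kim~\cite[Section~3.3]{FK} also applies cuts with a margin directly to candidate functions and stops at a successful query. Searching for a potential by cutting planes is familiar in control theory~\cite{RS}. The midpoint step is Krasnoselskii's~\cite{Kras}, the inequality used to analyze it is Clarkson's~\cite{Clarkson}, and certifying convexity by a sum of squares is standard~\cite{Parrilo,HN}. Our contribution is the combination of these tools into a short proof.

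\subsection{Generalizations}

The same algorithm solves the total version of the problem, in which a broken promise must be certified (Theorem~\ref{th:total}). This recovers a second result of~\cite{DFZ} and is not needed for the main proof. We do not reprove their theorems on expected fixed points of arbitrary maps or on more general potentials.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and computational model}

We write $B_d(x,r)$ for the closed Euclidean ball in $\R^d$ with center $x$ and radius $r$. Norms and inner products of matrices, and of tuples of matrices, are taken entrywise.

The model is that of~\cite{DFZ}. Arithmetic on reals has unit cost, and $f$ is available through an evaluation oracle. A convex compact set $\cX$ is \emph{well-described} with parameter $R\ge1$ if $B_d(x_0,1/R)\subseteq\cX\subseteq B_d(0,R)$ for some unknown $x_0$, and $\cX$ has a separation oracle. On input $x$, this oracle either reports that $x\in\cX$ or returns $a$ with $\ip{a,y-x}>0$ for all $y\in\cX$.

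We assume $\eps\le1$. Replacing $\cX$, $f$, and $\eps$ by $\cX/R$, $x\mapsto f(Rx)/R$, and $\eps/R$, we also assume in all proofs that
\begin{equation}\label{eq:normal}
B_d(x_0,R^{-2})\subseteq\cX\subseteq B_d(0,1)\subseteq[-1,1]^d .
\end{equation}

\subsection{The ellipsoid method}

We use the central-cut ellipsoid method in the following form.

\begin{fact}[{see~\cite[Chapter~3]{GLS}}]\label{fact:ellipsoid}
Given $N\ge1$ and $0<\rho<L$, a deterministic procedure proposes points $w^{(1)},w^{(2)},\ldots\in B_N(0,L)$ and receives an arbitrary vector $a^{(t)}\in\R^N$, called a \emph{cut}, after each proposal $w^{(t)}$. It stops after $O(N^2\log(2L/\rho))$ proposals and $\poly(N,\log(2L/\rho))$ time. At that point the set
\[
\{w\in B_N(0,L):\ip{a^{(t)},w-w^{(t)}}>0\text{ for all }t\}
\]
contains no ball of radius $\rho$.
\end{fact}

The proposals are the centers of ellipsoids that contain this set and whose volumes shrink by a factor $e^{-1/(2N+2)}$ per step. The procedure itself cuts off any center outside $B_N(0,L)$. If it receives the cut $0$, the set is empty and it stops.

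We also need its textbook application to convex minimization. The short deduction is included in Appendix~\ref{app:min}.

\begin{fact}\label{fact:min}
Let $\cX$ satisfy~\eqref{eq:normal}. Let $Q:\R^d\to\R$ be convex and differentiable, given by value and gradient oracles, with $|Q|\le C$ on $\cX$. For $0<\delta\le C$, a point $x\in\cX$ with $Q(x)\le\min_{\cX}Q+\delta$ can be found in time $\poly(d,\log(2RC/\delta))$.
\end{fact}

Finally, given an $n\times n$ matrix $M$, one can find a vector $v$ with $v^\top Mv<0$, or determine that none exists, in $O(n^3)$ operations. Indeed, completing squares writes the form as $\sum_j\lambda_j\ell_j(v)^2$ with independent linear forms $\ell_j$. If some $\lambda_j$ is negative, solve for $v$ with $\ell_j(v)=1$ and all other forms zero.

\section{Polynomial potentials and main result}\label{sec:main}

Throughout, $p=2n$ is a positive even integer. We first quantify the progress made by a midpoint step.

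\begin{lemma}\label{lem:descent}
Let $f:\cX\to\cX$ be $\ell_p$-nonexpansive with a fixed point $x^*$. For $x\in\cX$ and $z=(x+f(x))/2$,
\[
\norm{x-x^*}_p^p-\norm{z-x^*}_p^p\ \ge\ 2^{-p}\norm{x-f(x)}_p^p .
\]
\end{lemma}

\begin{proof}
For real $s$ and $t$ we have $(s+t)^p+(s-t)^p\ge2s^p+2t^p$, since the odd terms of the binomial expansions cancel and the even terms are nonnegative. Apply this to each coordinate of $z-y$ and $(x-f(x))/2$, for any $y\in\R^d$, and sum:
\begin{equation}\label{eq:clarkson}
\tfrac12\norm{x-y}_p^p+\tfrac12\norm{f(x)-y}_p^p\ \ge\ \norm{z-y}_p^p+2^{-p}\norm{x-f(x)}_p^p .
\end{equation}
For $y=x^*$, nonexpansiveness bounds the left side by $\norm{x-x^*}_p^p$.
\end{proof}

Next we choose the polynomials to search over. Put $N=d(n^2+1)$ and $L=2^pp^2d$. View $w\in\R^N$ as a tuple $(b,M_1,\dots,M_d)$, where $b\in\R^d$ and each $M_i$ is an $n\times n$ matrix, not necessarily symmetric. Define
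\[
Q_w(x)=\ip{b,x}+\sum_{i=1}^d\ \sum_{j,k=0}^{n-1}(M_i)_{jk}\,\frac{x_i^{\,j+k+2}}{(j+k+1)(j+k+2)} .
\]
This is linear in $w$, so we can write $Q_w(x)=\ip{w,m(x)}$. For $x\in\cX$ all entries of $m(x)$ lie in $[-1,1]$, and hence
\begin{equation}\label{eq:bound}
|Q_w(x)|\le\norm{w}_1 .
\end{equation}
Call $w$ \emph{admissible} if $v^\top M_iv\ge0$ for all $i$ and all $v\in\R^n$.

\begin{lemma}\label{lem:gram}
If $w$ is admissible, then $Q_w$ is convex. For each $y\in[-1,1]^d$, there is an admissible $w$ with $\norm{w}_1\le L/4$ such that $Q_w(x)=\norm{x-y}_p^p-\norm{y}_p^p$ for all $x$.
\end{lemma}

\begin{proof}
Let $u(t)=(1,t,\dots,t^{n-1})^\top$. The Hessian of $Q_w$ is diagonal with entries $u(x_i)^\top M_i\,u(x_i)$, which proves the first claim.

For the second, let $v_i$ be the coefficient vector of the polynomial $t\mapsto(t-y_i)^{n-1}$, so that $\norm{v_i}_1\le2^{n-1}$. Take $M_i=p(p-1)v_iv_i^\top$ and $b_i=-p\,y_i^{p-1}$. Then $w$ is admissible, and $u(t)^\top M_i\,u(t)=p(p-1)(t-y_i)^{p-2}$. The two sides of the claimed identity therefore have the same Hessian everywhere. They also have the same value and gradient at $0$, so they are equal. Lastly, $\norm{w}_1\le d\,\bigl(p+p(p-1)2^{p-2}\bigr)\le L/4$.
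\end{proof}

\begin{theorem}\label{th:main}
Let $p$ be a positive even integer, let $\cX\subset\R^d$ be well-described with parameter $R$, and let $f:\cX\to\cX$ be $\ell_p$-nonexpansive. Given $p$, $R$, $\eps\in(0,1]$, and the oracles, a deterministic algorithm finds $x\in\cX$ with $\norm{x-f(x)}_p\le\eps$ in time $\poly(d,p,\log(2R/\eps))$.
\end{theorem}

\begin{proof}
Normalize as in~\eqref{eq:normal}, and set $\delta=(\eps/2)^p/3$ and $\rho=\delta/(2N)$. Run the procedure of Fact~\ref{fact:ellipsoid} with parameters $N,\rho,L$, and answer each proposal $w=(b,M_1,\dots,M_d)$ as follows.
\begin{enumerate}
\item If $v^\top M_iv<0$ for some $i$ and $v$, return the cut that is $vv^\top$ in the position of $M_i$ and zero elsewhere.
\item Otherwise $Q_w$ is convex. Use Fact~\ref{fact:min} to find $x\in\cX$ with $Q_w(x)\le\min_{\cX}Q_w+\delta$, and query $f(x)$. If $\norm{x-f(x)}_p^p\le\eps^p$, output $x$ and halt.
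\item Otherwise return the cut $m(x)-m(z)$, where $z=(x+f(x))/2$.
\end{enumerate}
By~\eqref{eq:bound}, we may take $C=NL$ in step~2. Since $N=O(dp^2)$ and $\log(L/\rho)=O(\log d+p\log(2/\eps))$, the running time is as claimed. It remains to prove that there is an output. Suppose there is none.

By Brouwer's theorem, $f$ has a fixed point $x^*\in\cX$. Apply Lemma~\ref{lem:gram} with $y=x^*$ to get an admissible $w^*$ with $\norm{w^*}_1\le L/4$. By Lemma~\ref{lem:descent}, every pair $(x,z)$ in step~3 satisfies
\begin{equation}\label{eq:margin}
Q_{w^*}(x)-Q_{w^*}(z)>3\delta .
\end{equation}
Let $e=(0,I,\dots,I)\in\R^N$, and consider any point $w'=(b',M'_1,\dots,M'_d)$ of the ball $K=B_N(w^*+\rho e,\rho)$. Each $M'_i$ is the sum of $M_i^*$, $\rho I$, and a matrix of Frobenius norm at most $\rho$, so $w'$ is admissible. Also $\norm{w'-w^*}_1\le\rho(dn+\sqrt N)\le\delta$, and in particular $w'\in B_N(0,L)$.

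We check that $\ip{a,w'-w}>0$ whenever the cut $a$ is returned for a proposal $w$. In step~1,
\[
\ip{a,w'}=v^\top M'_iv\ \ge\ 0\ >\ v^\top M_iv=\ip{a,w}.
\]
In step~3,
\[
\ip{a,w'}=Q_{w'}(x)-Q_{w'}(z)\ >\ \delta\ \ge\ Q_w(x)-Q_w(z)=\ip{a,w}.
\]
Here the first inequality follows from~\eqref{eq:margin}, because $|Q_{w'}-Q_{w^*}|\le\delta$ on $\cX$ by~\eqref{eq:bound}. The second holds by the choice of $x$, because $z\in\cX$. Thus the ball $K$ of radius $\rho$ survives every cut, contradicting Fact~\ref{fact:ellipsoid}.
\end{proof}

\section{Generalizations}\label{sec:general}

\subsection{Weaker promises}

Nonexpansiveness was used only to supply one point $x^*\in\cX$ with $\norm{f(x)-x^*}_p\le\norm{x-x^*}_p$ for all $x\in\cX$. Theorem~\ref{th:main} therefore holds for every self-map that has such a point, even a discontinuous one.

\subsection{Total version}

When nothing is promised about $f$, we replace $x^*$ by a mixture of points seen during the run. The symmetrization below is the one used in~\cite{DFZ}, and the use of the minimax theorem is in the style of Minty~\cite{Minty}.

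\begin{theorem}\label{th:total}
Let $p$, $\cX$, $R$, and $\eps$ be as in Theorem~\ref{th:main}, and let $f:\cX\to\R^d$ be arbitrary. In time $\poly(d,p,\log(2R/\eps))$ one can find an $\eps$-approximate fixed point, or a point $x\in\cX$ with $f(x)\notin\cX$, or points $x,y\in\cX$ with $\norm{f(x)-f(y)}_p>\norm{x-y}_p$.
\end{theorem}

\begin{proof}
Run the same algorithm, halting also if a reply $f(x)$ lies outside $\cX$. If the run ends without output, test all pairs of queried points $x^{(1)},\dots,x^{(S)}$. Suppose no pair violates nonexpansiveness. To reach the same contradiction as before, we only need an admissible $w^*$ with $\norm{w^*}_1\le L/4$ that satisfies~\eqref{eq:margin} at these points. If $S=0$, take $w^*=0$. Otherwise define
\[
P_s(x)=\tfrac12\norm{x-x^{(s)}}_p^p+\tfrac12\norm{x-f(x^{(s)})}_p^p,
\qquad
A_{ts}=P_s(x^{(t)})-P_s(f(x^{(t)})).
\]
The cross terms cancel in
\[
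A_{ts}+A_{st}=\norm{x^{(t)}-x^{(s)}}_p^p-\norm{f(x^{(t)})-f(x^{(s)})}_p^p\ \ge\ 0 .
\]
So $\lambda^\top A\lambda\ge0$ for every probability vector $\lambda$. The minimax theorem for matrix games then gives a probability vector $\nu$ with $A\nu\ge0$ entrywise. In other words, $P=\sum_s\nu_sP_s$ satisfies $P(f(x))\le P(x)$ at each queried point.

The function $P$ is an average of functions $\norm{\cdot-y}_p^p$ with $y\in\cX$. Averaging~\eqref{eq:clarkson} over these $y$ gives $P(x)-P(z)\ge2^{-p}\norm{x-f(x)}_p^p>3\delta$ at each queried point. The same average of the vectors from Lemma~\ref{lem:gram} is the required $w^*$, since $Q_{w^*}-P$ is constant.
\end{proof}

\section{Discussion and future directions}

Inequality~\eqref{eq:clarkson} holds for every real $p\ge2$~\cite{Clarkson}. For such $p$, evenness is therefore essential only in Lemma~\ref{lem:gram}, which places all the potentials $\norm{\cdot-y}_p^p$ in one space of small dimension. Fan and Kim~\cite{FK} get around this on the cube by local polynomial approximation. It would be interesting to have a proof for all $p$ that is as short as the one above and allows a general convex body.

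\appendix

\section{Omitted details from Section~\ref{sec:prelim}}\label{app:min}

\begin{proof}[Proof of Fact~\ref{fact:min}]
Let $\eta=\delta/(2C)$, and run the procedure of Fact~\ref{fact:ellipsoid} in $\R^d$ with outer radius $1$ and inner radius $\eta R^{-2}$. Answer a proposal $x\notin\cX$ with the vector from the separation oracle, and a proposal $x\in\cX$ with $-\nabla Q(x)$. Output the proposal in $\cX$ with the smallest value of $Q$.

Let $\hat x$ minimize $Q$ over $\cX$. The set $(1-\eta)\hat x+\eta\cX\subseteq\cX$ contains a ball of radius $\eta R^{-2}$. Hence it has a point $y$ with $\ip{a,y-x}\le0$ for some proposal $x$ and its cut $a$. Since $y\in\cX$, this cut did not come from the separation oracle. So $x\in\cX$ and $\ip{\nabla Q(x),y-x}\ge0$. By convexity, $Q(x)\le Q(y)\le Q(\hat x)+2\eta C=Q(\hat x)+\delta$.
\end{proof}

\end{document}
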